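\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rup}[1]{\lceil{#1}\rceil}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\newcommand{\simq}{\sim_{\QQ}}
\newcommand{\simql}{\sim_{\QQ,loc}}

\begin{document}

\title[Local vanishing by interpolation]
{Local Kawamata--Viehweg vanishing\\ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Koll\'ar's local version of the Kawamata--Viehweg theorem
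\cite[Thm.2]{kol-loc} asserts that a large class of divisorial sheaves on
a dlt pair are Cohen--Macaulay. In this note we derive it from an
interpolation formula. For a finite projection $X\to\Aff^n$, we extend the
constant function $1$ from the diagonal to $X\times X$, one dimension at
a time. The extension exhibits the sheaf as a direct summand of a free
module over $\Aff^n$.

The theorem descends from the work of Elkik \cite{elkik} on canonical
singularities, by way of \cite{fujita}, \cite[5.22, 5.25]{km} and
\cite[Sec.4.2]{fujino}. The proof in \cite{kol-loc} compares the Leray
spectral sequences for the local cohomology of two sheaves on a resolution.
It needs the vanishing of all higher direct images, both directly and in
a dual form. A short treatment based on Grothendieck duality is in
\cite{chou}. There is also a short proof of the analog for strongly
$F$-regular pairs \cite[3.1]{ps}; to use it in characteristic $0$ one needs
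the deep theorem that klt pairs have strongly $F$-regular reductions.

The present argument is simpler in that it does without duality theorems,
local cohomology, spectral sequences, derived categories and reduction
modulo $p$. Higher cohomology appears in one place only, as the vanishing
of an $H^1$ that lifts a form from a divisor (\ref{ext.lem}).

Varieties are defined over a field $k$ of characteristic $0$, and the
terminology for pairs is that of \cite{km}.

\begin{defn}
For $\QQ$-divisors $A,B$ on a normal variety, $A\simql B$ means that
$A-B$ is $\QQ$-Cartier.
\end{defn}

\begin{thm}[Koll\'ar]\label{main.thm}
Let $(X,\Delta)$ be a dlt pair and $\Delta'$ a $\QQ$-divisor with
$0\leq\Delta'\leq\Delta$. Then $\OO_X(-D)$ is Cohen--Macaulay for every
$\ZZ$-divisor $D\simql\Delta'$, effective or not.
\end{thm}

\begin{say}[Examples and comments]\label{comments}{\ }

(\ref{comments}.1) The choice $\Delta'=0$ covers $\OO_X$ and all
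$\QQ$-Cartier $\ZZ$-divisors. The choice $\Delta'=\Delta$, $D=-K_X$ covers
$\omega_X$. Further applications are in \cite[4]{kol-loc}. The
semi log canonical and complex analytic variants discussed in that paper
are not treated here.

(\ref{comments}.2) Some input special to characteristic $0$ is
unavoidable, since in positive characteristic even terminal singularities
need not be Cohen--Macaulay \cite{totaro}. Ours is the classical
vanishing theorem (\ref{kv.thm}) on a smooth variety.

(\ref{comments}.3) The separate ingredients are known. Obtaining a dual
basis from the trace, as in (\ref{kernel.claim}), is part of the
classical theory of the different; see \cite[Chap.III]{serre} and, for
related arguments in higher dimensions, \cite{ls}. Lemma~\ref{ext.lem}
and its proof are a form of the restriction theorem for multiplier ideals
of Esnault and Viehweg; see \cite[Sec.9.5.A]{laz}. Applying that theorem
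to the diagonal is the idea behind the subadditivity theorem of
\cite{del}, carried over to singular varieties in \cite{eis}. We have not
found in the literature the use of these ingredients to prove the
Cohen--Macaulay property.
\end{say}

\begin{say}[The method of interpolation]\label{method}
Let $k$ be algebraically closed, $X$ a normal affine variety of dimension
$n$ and $D$ a $\ZZ$-divisor on $X$. Choose a finite surjection
$$
\pi=(t_1,\dots,t_n):X\to\Aff^n.
$$
Set $R:=k[t_1,\dots,t_n]$ and $dt:=dt_1\wedge\cdots\wedge dt_n$. We fix the
canonical divisor
$$
K_X:=\dv(dt)=\textstyle\sum_\Gamma(e_\Gamma-1)\Gamma,
$$
where $e_\Gamma$ is the ramification index of $\pi$ along the prime
divisor $\Gamma$. Consider the following $R$-modules of rational functions:
$$
P:=H^0\bigl(X,\OO_X(-D)\bigr)\quad\text{and}\quad
Q:=H^0\bigl(X,\OO_X(K_X+D)\bigr).
$$
For points $x,y\in X$, put $\delta_{xy}=1$ if $x=y$ and $\delta_{xy}=0$
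otherwise.
\end{say}

\begin{claim}\label{kernel.claim}
Suppose that there is a rational function $\Phi$ on $X\times X$ such that
\begin{enumerate}
\item $\Phi(x,y)=\sum_{i=1}^r p_i(x)q_i(y)$ for some $p_i\in P$, $q_i\in Q$,
and
\item $\Phi(x,y)=\delta_{xy}$ for all $x,y$ in a general fiber of $\pi$.
\end{enumerate}
Then $\OO_X(-D)$ is Cohen--Macaulay.
\end{claim}

\begin{proof}
Let $\tr:k(X)\to k(\Aff^n)$ be the trace and let $s\in P$. For general
$x$ we have $s(x)=\sum_{\pi(y)=\pi(x)}\Phi(x,y)s(y)$, that is,
$$
s=\textstyle\sum_i\tr(q_is)\,p_i.
$$
The function $q_is$ has a pole of order $<e_\Gamma$ along each $\Gamma$.
So if $v$ is the valuation of a prime divisor of $\Aff^n$, extended to a
Galois closure of $k(X)$, then $v>-1$ on every conjugate of $q_is$.
Hence $v(\tr(q_is))>-1$. Since $v$ is integer valued on $k(\Aff^n)^*$,
this shows that $\tr(q_is)\in R$.

Thus the $R$-linear map $P\to R^r$, $s\mapsto(\tr(q_is))_i$, has a left
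inverse, and $P$ is a direct summand of $R^r$. For every closed point
$x\in X$, the $n$ functions $t_j-t_j(x)$ are therefore a regular sequence
on $P$, and so on its localization at $x$.
\end{proof}

\begin{say}[A special case]
Let $X=\bigl(F(t,z)=0\bigr)\subset\Aff^{n+1}$ be normal, with $F$ monic in
$z$, and let $D=0$. Then $K_X=\dv(F_z)$, where
$F_z=\partial F/\partial z$, and one can take
$$
\Phi(x,y)=\frac{F\bigl(t(y),z(x)\bigr)-F\bigl(t(y),z(y)\bigr)}{z(x)-z(y)}
\cdot\frac1{F_z(y)}.
$$
The formula for $s$ is then Lagrange interpolation on the fibers of $\pi$.
\end{say}

In general we construct $\Phi$ by induction, and control its poles by
the usual multiplier condition.

\begin{defn}\label{int.defn}
Fix a normal affine variety $T$ and a $\QQ$-Cartier $\QQ$-divisor $G$ on
$T$. Let $Z\subset T$ be a closed subvariety, possibly non-normal, not
contained in $\supp G$. A {\it form} on $Z$ is a rational differential
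form of top degree. A form $\eta$ is {\it integrable} if
$$
\eta\in H^0\bigl(W,\omega_W(\rup{g^*G})\bigr)
\quad\text{for every resolution } g:W\to Z.
$$
For $\eta\neq0$ this says that all coefficients of $\dv_W(\eta)+g^*G$
are $>-1$.

It suffices to test one resolution on which $g^*G$ has simple normal
crossing (snc) support. Indeed, the pair $(W,\rup{g^*G}-g^*G)$ is then klt
\cite[2.31]{km}, and its discrepancies are lower bounds for the
coefficients on any other resolution.

A resolution is an isomorphism over the codimension $1$ points at which
$Z$ is normal. Hence, for an integrable form $\eta\neq 0$,
\begin{enumerate}
\item $\eta$ is regular on $Z\setminus(\sing Z\cup\supp G)$, and
\item if $Z=T$ then $\dv(\eta)+\rup{G}\geq0$.
\end{enumerate}
\end{defn}

\begin{say}[Proof of Theorem \ref{main.thm}]\label{main.pf}{\ }

(\ref{main.pf}.1) {\it Set-up.}
The assertion is local and can be checked after extending $k$, so we may
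assume that we are in the situation of (\ref{method}). Put
$\Delta'':=\Delta-\Delta'$. By (\ref{klt.lem}) we may also assume that
$(X,\Delta)$ is klt. In particular $\rdown{\Delta'}=\rdown{\Delta''}=0$.
The divisors $G_1:=-K_X-D-\Delta''$ and $G_2:=D-\Delta'$ then satisfy
$$
G_1+G_2=-(K_X+\Delta),\qquad K_X+\rup{G_1}=-D,\qquad
K_X+\rup{G_2}=K_X+D.
$$
By hypothesis $G_2$ is $\QQ$-Cartier, hence so is $G_1$. We use
(\ref{int.defn}) with
$$
T:=X\times X\quad\text{and}\quad G:=G_1\times X+X\times G_2.
$$

(\ref{main.pf}.2) {\it A chain from $T$ to the diagonal.}
Choose a dense open $V\subset\Aff^n$ such that $X^0:=\pi^{-1}(V)$ is
\'etale over $V$ and disjoint from $\supp D\cup\supp\Delta$. Then
$U:=X^0\times X^0$ is disjoint from $\supp G$. Write $(x,y)$ for a point
of $T$ and set $u_j:=t_j(x)-t_j(y)$.

The functions $u_1,\dots,u_n,t_1(y),\dots,t_n(y)$ define an \'etale map
$U\to\Aff^{2n}$. Thus $U\cap(u_1=\cdots=u_j=0)$ is smooth of pure
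dimension $2n-j$. Let $Z_j\subset T$ be the closure of the connected
component that contains the diagonal of $X^0$. We get a chain of
subvarieties
$$
T=Z_0\supset Z_1\supset\cdots\supset Z_n=\text{the diagonal},
$$
each of codimension $1$ in the preceding one. The open set $Z_j\cap U$ is
smooth, and its canonical bundle is generated by
$$
\theta_j:=du_{j+1}\wedge\cdots\wedge du_n\wedge dt(y).
$$

(\ref{main.pf}.3) {\it Extension along the chain.}
For $j=n,\dots,0$ we find a regular function $\Phi_j$ on $Z_j\cap U$
such that
\begin{enumerate}
\item[(a)] $\Phi_j\theta_j$ is an integrable form on $Z_j$, and
\item[(b)] $\Phi_j(x,y)=\delta_{xy}$ whenever $(x,y)\in Z_j\cap U$ and
$\pi(x)=\pi(y)$.
\end{enumerate}

Start with $\Phi_n:=1$. On $Z_n\cong X$ we have $\theta_n=dt$, and $G$
restricts to $-(K_X+\Delta)$. The coefficients of
$\dv_W(dt)-g^*(K_X+\Delta)$ are the discrepancies of $(X,\Delta)$, so (a)
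is exactly the klt condition.

Given $\Phi_j$, the extension lemma (\ref{ext.lem}) provides a form
$\sigma$ on $Z_{j-1}$, with residue $\Phi_j\theta_j$ along $Z_j$, such that
$u\sigma$ is integrable for every regular function $u$ vanishing on $Z_j$.
Define $\Phi_{j-1}$ by
$$
u_j\sigma=\Phi_{j-1}\theta_{j-1},\quad\text{that is,}\quad
\sigma=\Phi_{j-1}\,\frac{du_j}{u_j}\wedge\theta_j.
$$
Then (a) holds, and $\Phi_{j-1}$ is regular on $Z_{j-1}\cap U$ by
(\ref{int.defn}.1). Taking residues gives $\Phi_{j-1}=\Phi_j$ on
$Z_j\cap U$, so (b) holds at the points of $Z_j$.

Now let $(x,y)\in(Z_{j-1}\setminus Z_j)\cap U$ with $\pi(x)=\pi(y)$.
Some $u$ vanishes on $Z_j$ but not at $(x,y)$, so $\sigma$ is regular at
$(x,y)$ by (\ref{int.defn}.1). Since $u_j(x,y)=0$, we get
$\Phi_{j-1}(x,y)=0$. Also $x\neq y$, because $Z_j$ contains the diagonal.
This proves (b).

\medskip

(\ref{main.pf}.4) {\it Conclusion.}
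Set $\Phi:=\Phi_0$. By (b) it satisfies (\ref{kernel.claim}.2). The form
$\theta_0=dt(x)\wedge dt(y)$ has divisor $K_X\times X+X\times K_X$, so
(a), (\ref{int.defn}.2) and (\ref{main.pf}.1) give
$$
\Phi\in H^0\Bigl(T,\OO_T\bigl((-D)\times X+X\times(K_X+D)\bigr)\Bigr)
=P\otimes_kQ.
$$
For the equality, note that neither side changes if $X$ is replaced by
its smooth locus, where it is the K\"unneth formula for sections of line
bundles. Thus (\ref{kernel.claim}.1) also holds, and $\OO_X(-D)$ is
Cohen--Macaulay. \qed
\end{say}

\subsection*{The perturbation used in (\ref{main.pf}.1)}{\ }

This is the argument of \cite[2.43]{km}; the same reduction opens the
proof in \cite{kol-loc}.

\begin{lem}\label{klt.lem}
Let $(X,\Delta)$ be dlt with $X$ affine, and write
$\Delta=\Delta'+\Delta''$ with $\Delta',\Delta''$ effective
$\QQ$-divisors. There are effective $\QQ$-divisors
$\Delta'_\epsilon\simq\Delta'$ and $\Delta''_\epsilon\simq\Delta''$ such
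that $(X,\Delta'_\epsilon+\Delta''_\epsilon)$ is klt.
\end{lem}

\begin{proof}
By the definition of dlt \cite[2.37]{km}, there is a smooth open set
$X^{\rm snc}\subset X$ on which $\Delta$ has snc support, such that every
divisor with center in $X\setminus X^{\rm snc}$ has discrepancy $>-1$.
Choose $m>0$ with $m\Delta'$ and $m\Delta''$ integral. Since $X$ is
affine, these divisors move in finite dimensional linear systems without
base points on $X^{\rm snc}$. Let $H',H''$ be general members and, for
rational $0<\epsilon<1$, set
$$
\Delta'_\epsilon:=(1-\epsilon)\Delta'+\tfrac{\epsilon}{m}H'
\quad\text{and}\quad
\Delta''_\epsilon:=(1-\epsilon)\Delta''+\tfrac{\epsilon}{m}H''.
$$
On $X^{\rm snc}$ their sum has snc support and coefficients $<1$ by
Bertini's theorem, so the new pair is klt there. On a fixed log resolution
of $(X,\Delta+H'+H'')$, only finitely many divisors lie over
$X\setminus X^{\rm snc}$. Their discrepancies are $>-1$ for $\epsilon=0$,
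hence also for small $\epsilon>0$.
\end{proof}

\subsection*{The extension used in (\ref{main.pf}.3)}{\ }

We need only the following case of the Kawamata--Viehweg theorem
\cite{kaw,vie}, in its relative form \cite[1-2-3]{kmm}.

\begin{thm}\label{kv.thm}
Let $g:W\to Z$ be a projective birational morphism of varieties, with $W$
smooth and $Z$ affine. If $N$ is a $g$-nef $\QQ$-divisor on $W$ with snc
support, then $H^1\bigl(W,\omega_W(\rup N)\bigr)=0$. \qed
\end{thm}

\begin{lem}\label{ext.lem}
In the setting of (\ref{int.defn}), let $S\subset Z$ be a closed
subvariety of codimension $1$, not contained in $\sing Z\cup\supp G$.
Let $\eta$ be an integrable form on $S$. Then there is a form $\sigma$ on
$Z$, with at most a simple pole along $S$ and residue $\eta$, such that
$u\sigma$ is integrable for every regular function $u$ on $Z$ that
vanishes on $S$.
\end{lem}

\begin{proof}
Take a projective resolution $g:W\to Z$ such that $N:=g^*G$ has snc
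support and the birational transform $S_W$ of $S$ is smooth. Then
$S_W\to S$ is a resolution and $S_W\not\subset\supp N$. Consider the
residue sequence
$$
0\to\omega_W(\rup N)\to\omega_W(\rup N+S_W)\to
\omega_{S_W}\bigl(\rup N|_{S_W}\bigr)\to0.
$$
Since $\eta$ is integrable and $\rup N|_{S_W}\geq\rup{N|_{S_W}}$, it is a
global section of the sheaf on the right. By (\ref{kv.thm}) it lifts to a
global section $\sigma$ of the middle sheaf. If $u$ vanishes on $S$, then
$u\sigma$ is a section of the sheaf on the left. It is integrable because
this can be tested on $W$ alone.
\end{proof}

\end{document}
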